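\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheoremstyle{colon}{\bigskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\pf}{\noindent{\bf Proof:\ }}
\newcommand{\pstep}{\noindent{\bf Proof. Step 1:\ }}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:\ }}
\newcommand{\eop}{\ $\blacksquare$\par\medskip}
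\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\begin{center}
{\LARGE\bf Contractible holomorphic Lagrangian\\[1mm]
submanifolds and Liouville vector fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $E$ be a compact Lagrangian submanifold of a holomorphically
symplectic manifold. Amerik and Verbitsky proved that if $E$ can be
contracted to a point, then $E=\C P^n$ and $E$ has a standard
symplectic neighbourhood. We deduce this from its classical special
case, Mori's theorem on ample tangent bundles. A primitive of the
symplectic form produces a $\C^*$-action on $E$. If the action is
trivial, a neighbourhood of $E$ embeds in $T^*E$, and Mori's theorem
applies. If it is not, a comparison of weights shows directly that
$E=\C P^n$. The proof needs no uniruledness criterion, no families of
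minimal rational curves and no Moser lemma.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Liouville vector fields and cotangent bundles}

Let $\Omega$ be a holomorphic symplectic form on a complex manifold
$M$. A holomorphic vector field $\xi$ is called {\bf Liouville} if
$\Lie_\xi\Omega=\Omega$. Equivalently, the form
$\theta=\Omega(\xi,\cdot)$ satisfies $d\theta=\Omega$. The basic example
is the Euler field of a cotangent bundle. Conversely, a Liouville field
which vanishes on a Lagrangian submanifold $E$ identifies a
neighbourhood of $E$ with a neighbourhood of the zero section of $T^*E$.
In real symplectic geometry this is a known way to prove Weinstein's
neighbourhood theorem (\cite{GS}, \cite{Me}).

Near a contractible Lagrangian submanifold $E$ it is easy to find a
Liouville field tangent to $E$, but there is no obvious way to make it
vanish on $E$. The observation behind this note is that this can fail
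only in the presence of a non-trivial $\C^*$-action on $E$, and that
this action is enough to recognize the projective space.

\subsection{The theorem of Amerik and Verbitsky}

All manifolds below are connected and of positive dimension, except that
components of fixed point sets may be points.

\begin{definition}
A compact submanifold $E\subset M$ is {\bf contractible} if there is a
proper holomorphic map $\pi\colon M\to Y$ to a complex variety which
sends $E$ to a point $o$ and maps $M\setminus E$ isomorphically onto
$Y\setminus\{o\}$.
\end{definition}

We give a new proof of the following result. No compactness, K\"ahler or
algebraicity assumption is made on $M$, and $\pi$ need not be projective.

\begin{theorem}[{\cite[Theorem 1.2]{AV}}]\label{main}
Let $E$ be a contractible Lagrangian submanifold of a holomorphically
symplectic manifold $(M,\Omega)$ of dimension $2n$. Then
$E\cong\C P^n$, and there is a holomorphic symplectomorphism between a
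neighbourhood of $E$ in $M$ and a neighbourhood of the zero section in
$T^*\C P^n$.
\end{theorem}

\begin{remark}
When $TE$ is ample, the zero section of $T^*E$ is contractible
(\cite{Gr}). Thus the special case $M=T^*E$ is Mori's theorem \cite{Mo},
and any proof of Theorem \ref{main} must use Mori's theorem or reprove
it. The difficulty of the general case is that a contractible submanifold
need not have ample conormal bundle, and is not known in advance to be
projective.
\end{remark}

The proof in \cite{AV} goes as follows.

\begin{itemize}
\item {\bf Step 1:} The manifold $E$ is Moishezon and uniruled. This uses
the contraction criterion of Ancona and Vo Van Tan, together with either
the log Minimal Model Program or the theorem of Campana and P\u aun on
foliations \cite{CP}.
\item {\bf Step 2:} By Ran's estimate \cite{Ra}, rational curves in $E$
move with at least $2n-2$ parameters. The strengthening of Mori's theorem
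due to Cho, Miyaoka, Shepherd-Barron and Kebekus (\cite{CMSB}, \cite{Ke}),
with its proof carried over to Moishezon manifolds, gives $E\cong\C P^n$.
\item {\bf Step 3:} The normal form comes from a symplectic deformation
to the normal cone and the C-symplectic Moser lemma of \cite{SV}.
\end{itemize}

We use none of these results. Besides Mori's theorem, applied only to the
zero section of a cotangent bundle, we need general facts on proper maps
and on $\C^*$-actions. They are stated in Subsections \ref{facts} and
\ref{weights}. Section \ref{liouville} constructs the $\C^*$-action,
settles the case when it is trivial on $E$, and proves the normal form.
Section \ref{actions} treats a non-trivial action. The only rational
curves we need are closures of its orbits.

Several ingredients have precedents. Kaledin \cite{Ka1} used the exactness
of the symplectic form to construct formal $\C^*$-actions on symplectic
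singularities, and noted in \cite{Ka2} that Mori's theorem settles the
case of a cotangent bundle. For projective symplectic resolutions of
isolated singularities, Brion and Fu \cite{BF} treated contracting actions
of weight one. Li and Li \cite{LL} removed the assumption on the action,
using \cite{CMSB} and the recent theorems on the conical structure of
symplectic singularities (see \cite{XZ}). These two papers allow a
singular exceptional set, but require projectivity. Our action need not be
contracting, which is why it is easy to construct. In Proposition
\ref{char}, the extension of a section by a weight estimate is in the
spirit of \cite{Te}, and the last step follows the idea of Mori and
Sumihiro \cite{MS} of using a vector field which vanishes on a divisor.

\section{Liouville fields near a contractible Lagrangian submanifold}
\label{liouville}

From now on $E\subset M$ is as in Theorem \ref{main}. We write $J$ for the
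ideal sheaf of $E$ and $E_k$ for the subspace defined by $J^{k+1}$. The
form $\Omega$ identifies the normal bundle $N$ of $E$ with $T^*E$, so that
$J^k/J^{k+1}=\Sym^kTE$.

\subsection{General facts on contractions}\label{facts}

\begin{itemize}
\item[(A)] The Grauert--Riemenschneider theorem (\cite{GR}, \cite{Ta})
says that $R^i\pi_*K_M=0$ for $i>0$, for any proper bimeromorphic map $\pi$
from a manifold. Here $K_M$ is trivial, so a $\bar\partial$-closed
$(0,1)$-form near $E$ is $\bar\partial$-exact on a smaller neighbourhood.

\item[(B)] By Grauert's theorem on formal functions
(\cite[Chapter III]{BS}), the completion of the stalk $(\pi_*J)_o$ is
$\varprojlim H^0(J/J^k)$. Hence a section of $J/J^2$ which lifts to this
limit is the class of a holomorphic function defined near $E$.

\item[(C)] By Hironaka's Chow lemma \cite{Hi}, over a neighbourhood of $o$
the map $\pi$ is dominated by a projective modification of $Y$. So $E$ is
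the image of a projective variety, and is therefore Moishezon. By Artin's
theorems \cite{Ar}, each $E_k$ is then a proper algebraic space, and the
identity component $\Aut^0(E_k)$ of its automorphism group is an algebraic
group.

\item[(D)] If the zero section of a vector bundle $B$ on a compact
manifold is contractible, then the manifold is projective and $B^*$ is
ample (\cite[\S3]{Gr}). A projective manifold with ample tangent bundle is
a projective space (\cite{Mo}).
\end{itemize}

\subsection{Liouville fields and the normal form}

\begin{lemma}\label{primitive}
Near $E$ there is a holomorphic $1$-form $\theta$ with $d\theta=\Omega$
whose pullback to $E$ is zero. The corresponding Liouville field is
tangent to $E$.
\end{lemma}

\pf The Poincar\'e lemma on a tubular neighbourhood gives a smooth complex
$1$-form $\alpha$ with $d\alpha=\Omega$ whose pullback to $E$ is zero.
Since $\bar\partial\alpha^{0,1}=0$, fact (A) gives
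$\alpha^{0,1}=\bar\partial h$ near $E$. The form $\theta=\alpha-dh$ has type
$(1,0)$ and $d\theta=\Omega$, so it is holomorphic. Its pullback to $E$ is
$-d(h|_E)$. Hence $h|_E$ is holomorphic, so it is constant. The last
assertion holds because $E$ is Lagrangian. \eop

We say that $E$ {\bf has a standard neighbourhood} if the identity map of
$E$ extends to a holomorphic symplectomorphism between neighbourhoods of
$E$ in $M$ and in $T^*E$.

\begin{proposition}\label{standard}
Suppose that the maps $H^0(J/J^{k+1})\to H^0(J/J^k)$ are surjective for all
$k\geq2$. Then $E$ has a standard neighbourhood.
\end{proposition}

\pstep Along $E$, the form $\theta$ of Lemma \ref{primitive} is a section
of the conormal bundle $J/J^2$. By the assumption and (B), this section is
the class of a holomorphic function $g$. Replacing $\theta$ by $\theta-dg$,
we may assume that $\theta$ and its Liouville field $\xi$ vanish at every
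point of $E$.

\step2 The linear part $D$ of $\xi$ at a point of $E$ kills $TE$ and
satisfies $\Omega(Du,v)+\Omega(u,Dv)=\Omega(u,v)$. Taking $v\in TE$, we see
that $D$ induces the identity on $N$. So in local coordinates $(x,y)$ with
$E=\{y=0\}$ we have
\[
\xi=O(|y|)\,\partial_x+\bigl(y+O(|y|^2)\bigr)\,\partial_y .
\]
It follows that near $E$ the flow $\psi_s$ of $-\xi$ exists for all
$s\geq0$, and $|y\circ\psi_s|\leq e^{-3s/4}|y|$. As $s\to\infty$ it converges
to a holomorphic retraction $r$ onto $E$, and $\psi_s-r=O(e^{-3s/4})$
uniformly.

Let $u\in\ker dr$. The Cauchy estimates give $d\psi_s(u)=O(e^{-3s/4})$. Since
$\Lie_\xi\theta=\theta$ and $\theta=O(|y|)$, we get
\[
\theta(u)=e^s\,\theta(d\psi_s(u))=O(e^{-s/2}),
\]
that is, $\theta(u)=0$. Thus at each point $z$ near $E$ the form $\theta$ is
the pullback of a unique covector $\Phi(z)\in T^*_{r(z)}E$. By construction,
the holomorphic map $\Phi$ pulls the tautological $1$-form of $T^*E$ back to
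$\theta$. So it is symplectic, hence locally biholomorphic. It is the
identity on $E$, hence injective near $E$. \eop

\subsection{The $\C^*$-action on the formal neighbourhood}

A connected commutative algebraic group is an extension of an abelian
variety by the product of a vector group and a torus, its maximal torus.
Abelian varieties and vector groups have no non-trivial characters.
Therefore:
\begin{equation}\label{character}
\text{a non-trivial character is non-trivial on the maximal torus.}
\end{equation}

\begin{proposition}\label{action}
There are compatible algebraic actions of $\C^*$ on all the $E_k$ and an
integer $l>0$ such that each $t\in\C^*$ multiplies the pairing
$N\otimes TE\to\calo_E$ given by $\Omega$ by $t^l$.
\end{proposition}

\pf The Liouville field of Lemma \ref{primitive} preserves $J$, so its flow
acts on $E_k$. For $k\geq1$ let $G_k\subset\Aut^0(E_k)$ be the Zariski closure
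of this flow. It is connected and commutative. The restriction
$G_{k+1}\to G_k$ is surjective, and its kernel lies in the vector group
$H^0(TM|_E\otimes J^{k+1}/J^{k+2})$. So it identifies the maximal tori, and
one torus $T$ acts on all the $E_k$.

The flow at time $s$ multiplies the pairing by $e^s$. Hence $G_1$ multiplies
it by a non-trivial character. By \eqref{character}, this character equals
$t^l$, $l>0$, on a suitable one-parameter subgroup of $T$. \eop

We fix such an action.

\begin{corollary}\label{reduction}
Theorem \ref{main} holds if $\C^*$ acts trivially on $E$. It also holds if
$E\cong\C P^n$.
\end{corollary}

\pf In the first case $\C^*$ acts on $N$ by the scalars $t^l$, so it acts on
the sheaves $J^k/J^{k+1}$ by pairwise distinct characters. The eigenspace
decomposition splits $J/J^{k+1}\to J/J^k$ as a map of sheaves of vector
spaces, and Proposition \ref{standard} gives a standard neighbourhood. Then
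the zero section of $T^*E$ is contractible, and $E\cong\C P^n$ by (D).

In the second case, the Euler sequence presents $\Sym^kTE$ as the quotient of
a sum of copies of $\calo(k)$ by a sum of copies of $\calo(k-1)$. Hence
$H^1(J^k/J^{k+1})=0$, and Proposition \ref{standard} applies again. \eop

\section{Contractible Lagrangian submanifolds with a $\C^*$-action}
\label{actions}

By Corollary \ref{reduction}, the following statement completes the proof of
Theorem \ref{main}.

\begin{theorem}\label{nontrivial}
If the action of Proposition \ref{action} is non-trivial on $E$, then
$E\cong\C P^n$.
\end{theorem}

It is the combination of Propositions \ref{orbits} and \ref{char}. The first
extracts two properties of the orbits from contractibility. The second shows
that these properties characterize $\C P^n$.

\subsection{Weights and orbits}\label{weights}

Let $\C^*$ act algebraically and non-trivially on a compact Moishezon manifold
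$X$. A vector, section or cohomology class has {\bf weight} $a$ if each
$t\in\C^*$ multiplies it by $t^a$. Near a fixed point there are
{\bf linear coordinates}, in which $t\cdot x=(t^{a_1}x_1,\dots,t^{a_n}x_n)$. The
$a_i$ are the weights of the tangent space, and they are constant on each of the
finitely many components of the fixed set. In these coordinates
\begin{equation}\label{monomial}
x_1^{k_1}\cdots x_n^{k_n}\,\partial/\partial x_i
\quad\text{has weight}\quad a_i-\textstyle\sum_jk_ja_j .
\end{equation}

We need the open cells of the Bia\l ynicki-Birula decomposition (\cite{BB}; for
algebraic spaces, \cite{Dr} and \cite{AHR}). Exactly one fixed component $F^+$,
the {\bf source}, has no negative weights. The points $x$ with
$\lim_{t\to0}t\cdot x\in F^+$ form a Zariski open set $X^+$. The limit map
$X^+\to F^+$ is an affine morphism. \'Etale locally on $F^+$, it is equivariantly
isomorphic to the normal bundle of $F^+$. The {\bf sink} is the source of the
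inverse action.

By an {\bf orbit} we mean a one-dimensional orbit. If its stabilizer has order
$c$, its closure is parametrized by an equivariant map $f\colon\C P^1\to X$, where
$t\cdot z=t^cz$. We say that the orbit {\bf starts} at $f(0)$ and {\bf ends} at
$f(\infty)$. Some orbit starts (ends) at a given fixed point if and only if the
tangent space there has a positive (negative) weight.

An equivariant vector bundle on $\C P^1$ is a sum of equivariant line bundles
(\cite{Ku}). Such a line bundle has {\bf type} $(\alpha,\beta)$ if its fibres at $0$
and $\infty$ have weights $\alpha$ and $\beta$. Its degree is $(\alpha-\beta)/c$, and
the monomial bases of its cohomology have the weights
\begin{equation}\label{cohomology}
\begin{aligned}
H^0&:\quad \beta,\ \beta+c,\ \dots,\ \alpha
 &&(\text{none if }\alpha<\beta),\\
H^1&:\quad \alpha+c,\ \alpha+2c,\ \dots,\ \beta-c
 &&(\text{none if }\beta-\alpha<2c).
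\end{aligned}
\end{equation}

\begin{definition}
A {\bf cycle} is a sequence of fixed components $F_0,\dots,F_k=F_0$, $k\geq1$, such
that for each $i\geq1$ some orbit starts in $F_{i-1}$ and ends in $F_i$. Let $A$ be
the largest absolute value of a weight of $TX$ at a fixed point. An orbit is
{\bf extremal} if its stabilizer has order $A$.
\end{definition}

In linear coordinates, the extremal orbits which start (end) at the origin are the
punctured lines in the subspace of weight $A$ (of weight $-A$). So extremal orbits
exist, and their parametrizations are immersions.

\subsection{Orbits in a contractible submanifold}

We return to $E\subset M$, with the action of Proposition \ref{action}, and assume
that it is non-trivial on $E$.

\begin{lemma}\label{deform}
Let $f\colon\C P^1\to E$ parametrize an orbit, and let $\mu$ be an integer. Suppose
that $H^1(f^*TE)$ has no weight $k\mu$ with $k\geq1$, and $H^1(f^*N)$ has no weight
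$k\mu$ with $k\geq2$. Then $f^*N$ has no non-zero section of weight $\mu$.
\end{lemma}

\pf A section of weight $\mu$ lifts to a section $s$ of $f^*TM$ of weight $\mu$,
because $H^1(f^*TE)$ does not have this weight. Let $\C^*$ act on the line with
coordinate $\varepsilon$ by $t\cdot\varepsilon=t^\mu\varepsilon$. Then $f+\varepsilon s$ is
an equivariant first order deformation of $f$ in $M$. Deformations of finite order
factor through some $E_k$, so it makes sense to call them equivariant.

Suppose we have an equivariant deformation modulo $\varepsilon^k$, $k\geq2$. The
obstruction to extending it modulo $\varepsilon^{k+1}$ is a class of weight $k\mu$ in
$H^1(f^*TM)$, so it is zero. The extensions form an affine space over $H^0(f^*TM)$,
on which the reductive group $\C^*$ has a fixed point. By induction, $s$ is tangent
to a formal arc in the Douady space $\Hom(\C P^1,M)$.

If $f'$ is close to $f$, then $\pi\circ f'$ maps $\C P^1$ to a Stein neighbourhood of
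$o$ and is constant, so $f'$ maps to $E$. Thus near $f$ the subspace $\Hom(\C P^1,E)$
of $\Hom(\C P^1,M)$ is defined by a nilpotent ideal, and contains every formal arc
through $f$. Hence $s$ is tangent to $E$. \eop

\begin{proposition}\label{orbits}
The action on $E$ has no cycles, and $f^*TE$ is ample whenever $f$ parametrizes an
extremal orbit.
\end{proposition}

\pstep At a fixed point $p$, the weights of $N_p$ are the numbers $l-a$, where $a$
runs over the weights of $T_pE$. Let $m(p)$ be the largest weight of $T_pM$. Then the
smallest one is $l-m(p)$, and $m(p)\leq l+A$. We claim that for every orbit from $p$
to $q$:
\begin{itemize}
\item[(a)] each positive weight of $N_p$ is smaller than $m(q)$;
\item[(b)] each negative weight of $N_q$ is greater than $l-m(p)$.
\end{itemize}
Indeed, let $\mu\geq m(q)$ be a positive weight of $N_p$. By \eqref{cohomology},
$f^*N$ has a non-zero section of weight $\mu$, while all weights of $H^1(f^*TE)$ and
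$H^1(f^*N)$ are smaller than $m(q)$. This contradicts Lemma \ref{deform}. The proof
of (b) is the same, with the ends exchanged and the inequalities reversed.

\step2 Suppose there is a cycle, and choose in it a component $F$ with the largest
value $m$ of $m(\cdot)$. Since an orbit ends in $F$, the bundle $TE|_F$ has a negative
weight, so $m>l$. One of the numbers $m>0$ and $l-m<0$ is a weight of $N|_F$. In the
first case the orbit of the cycle which starts in $F$ violates (a). In the second
case the one which ends in $F$ violates (b).

\step3 Let $f$ parametrize an extremal orbit ending at $q$. Then $N_q$ has the weight
$l+A$. By (a), no orbit starts at $q$, so all weights of $T_qE$ are $\leq0$.

Suppose that $f^*TE$ has a summand of non-positive degree. Its type $(\alpha,\beta)$
satisfies $\alpha\leq\beta\leq0$. The dual summand of $f^*N$ has type
$(l-\alpha,l-\beta)$, so it has a non-zero section of weight $\mu=l-\alpha\geq l$. By
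\eqref{cohomology} with $c=A$, the weights of $H^1(f^*TE)$ are negative, and those of
$H^1(f^*N)$ are at most $(l+A)-A=l<2\mu$. This contradicts Lemma \ref{deform}. \eop

\subsection{A characterization of the projective space}

\begin{proposition}\label{char}
Let $\C^*$ act algebraically and non-trivially on a compact Moishezon manifold $X$ of
dimension $n$. Suppose that there are no cycles, and that $f^*TX$ is ample whenever
$f$ parametrizes an extremal orbit. Then $X\cong\C P^n$.
\end{proposition}

We shall construct a vector field $w$ of weight $A$, and multiply it by a meromorphic
function to get an Euler field. On $\C P^n$, the field $w$ generates translations of an
affine chart and vanishes on the hyperplane at infinity.

\medskip

\pstep {\em The source is a projective space.} On an extremal orbit, the type of each
summand of $f^*TX$ satisfies $\alpha-\beta\geq A$ and $|\alpha|,|\beta|\leq A$. Hence
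$\alpha\geq0\geq\beta$, so the orbit starts in the source and ends in the sink. In
particular its closure is smooth, and the weight $A$ occurs only at the source.

Fix the closure $C$ of an extremal orbit, going from $p$ to $q$. If $n=1$ then $X=C$,
so we assume $n\geq2$. Let $V\subset T_qX$ be the subspace of weight $-A$. For
$u\in V\setminus0$, let $f_u$ be the parametrized extremal orbit which equals $u/z$ in
linear coordinates at $q$. These orbits lie in $X^+$, so $f_u(z)$ is holomorphic on
$(V\setminus0)\times\C P^1$. Choose a linear form $\lambda$ on $V$ which is non-zero on
$T_qC$. Since $f_{su}(z)=f_u(z/s)$, the formulas
\[
j([u])=f_u(0),\qquad \sigma([u])=\lambda(u)\,f_u'(0)
\]
define a map $j\colon\PP(V)\to F^+$ and a section $\sigma$ of $j^*TX$. This section has
weight $A$ and vanishes exactly on the hyperplane $\lambda=0$.

The map $j$ is finite. Indeed, the vectors $f'_u(0)$ span a subbundle $\calo(1)$ of
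$j^*TX$, so $j^*TX$ cannot be trivial on a curve. The map $j$ is also a submersion.
Indeed, the summands of $f_u^*TX$ with $\alpha=0$ have type $(0,-A)$. So each vector
tangent to $F^+$ at $f_u(0)$ is the value of a section of weight $0$ which vanishes at
$\infty$. Near $\infty$ this section equals $v/z$ with $v\in V$, so it is the derivative
of $f_u$ in the direction $v$.

Thus $j$ is the universal covering of $F^+$. Every automorphism of $\PP(V)$ has a fixed
point, so $j$ is an isomorphism. We regard $\sigma$ as a section of $TX|_{F^+}$.

\step2 {\em The section $\sigma$ extends to a vector field $w$ on $X$.} By
\eqref{monomial}, in a local trivialization of $X^+\to F^+$ the vector fields of weight
$A$ are the sums $\sum_{a_i=A}\sigma_i\,\partial/\partial x_i$, where the $\sigma_i$ are
functions on the base. So $\sigma$ extends uniquely to an algebraic vector field $w$ of
weight $A$ on $X^+$. It is tangent to $C$. The set $W\subset X^+$ where $w\neq0$ is the
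preimage of the affine space $\{\lambda\neq0\}$, so it is an affine variety.

Suppose that the polar divisor $P\subset X\setminus X^+$ of $w$ is non-empty. It is
compact and invariant. As there are no cycles, $P$ contains a fixed point at which no
orbit lying in $P$ ends. Take linear coordinates at this point. The subspace of negative
weights is non-zero, since we are not at the source, and it meets the divisor $P$ only
at the origin. So it is a line, say $a_1<0\leq a_2,\dots,a_n$. A homogeneous local equation
of $P$ contains a monomial $x_1^k$, and by homogeneity all its monomials are divisible
by $x_1^k$. Hence $P=\{x_1=0\}$ locally. But by \eqref{monomial}, a monomial vector field
with $k_1<0$ and $k_2,\dots,k_n\geq0$ has weight less than $A$. So $w$ has no pole along
$x_1=0$, a contradiction.

\step3 {\em The zero set of $w$ is a divisor $\Delta$ with $\Delta\cdot C=1$.} Let
$x\notin X^+$, and take linear coordinates at $\lim_{t\to0}t\cdot x$. All weights there
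are less than $A$, so by \eqref{monomial} each monomial of $w$ contains a coordinate
$x_i$ with $a_i<0$. These coordinates vanish at $t\cdot x$ for small $t$, hence $w(x)=0$.
Therefore the zero set of $w$ is $\Delta=X\setminus W$. As the complement of an affine
open set it has pure codimension one, and we view it as a reduced divisor.

We have $\Delta\cap C=\{q\}$. Since $w|_C$ is a non-zero vector field on $\C P^1$, the
number $\Delta\cdot C$ is $1$ or $2$. If it were $2$, then $w$ would have no zeros on $C$
as a section of $TX(-\Delta)$. It would define a non-singular foliation near $C$, with
$C$ as a leaf. The normal bundle of a leaf is flat, whereas $N_{C/X}$ is ample. So
$\Delta\cdot C=1$.

\step4 {\em The Euler field.} Steps 1 and 2, applied to the inverse action, give a vector
field on $X$ which is tangent to $C$ and non-zero at $q$. Its flow moves $\Delta$ to a
divisor $\Delta'$ which has affine complement and meets $C$ transversally at a single point
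$q'\neq q$. The manifold $X$ is simply connected, because its Zariski open subset $X^+$
is. Since $X$ is Moishezon, $H^1(\calo_X)=0$. So $\Delta'-\Delta$ is the divisor of a
meromorphic function $\varphi$.

The vector field $\varphi w$ is holomorphic and vanishes on $\Delta'$. It is tangent to
$C$, where it has simple zeros at $q$ and $q'$. The Zariski closure of its flow in
$\Aut^0(X)$ fixes $q$ and all points of $\Delta'$, preserves $C$, and acts on $T_qC$ by a
non-trivial character. By \eqref{character}, it contains a subgroup $\C^*$ which acts
non-trivially on $C$. For the rest of the proof we use this new action.

The action is effective and fixes $\Delta'$, so after inverting it if necessary, its
weights at $q'$ are $(-1,0,\dots,0)$. Then $C$ goes from $q$ to $q'$, and the summands of
the ample bundle $N_{C/X}$ have types $(\alpha,0)$ with $\alpha>0$. So all weights at $q$ are
positive, and $q$ is the source. By Taylor expansion at $q$, every non-constant homogeneous
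regular function on the affine variety $X\setminus\Delta'$ has positive degree. Hence all
points of $X\setminus\Delta'$ tend to $q$ as $t\to0$, and $X\setminus\Delta'\cong T_qX$
equivariantly.

The fixed set is therefore $\{q\}\sqcup\Delta'$. A component of $\Delta'$ has only one
non-zero weight and is not the source, so it is the sink. Thus $\Delta'$ is the sink, and
its open cell $X\setminus\{q\}$ is a line bundle over $\Delta'$ with fibres of weight $-1$.
In particular $\C^*$ acts freely on $T_qX\setminus0$, so it acts by homotheties, and this
line bundle is associated with the principal bundle $T_qX\setminus0\to\PP(T_qX)$. This is
the usual compactification of $T_qX$ by a hyperplane at infinity, so $X\cong\C P^n$. \eop

This proves Theorem \ref{nontrivial}, and with it Theorem \ref{main}.

{\small
\begin{thebibliography}{CMSB}

\bibitem[AHR]{AHR} J. Alper, J. Hall, D. Rydh, {\em A Luna \'etale slice theorem for
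algebraic stacks}, Ann. of Math. 191 (2020), 675--738.

\bibitem[AV]{AV} E. Amerik, M. Verbitsky, {\em Normal form of bimeromorphically
contractible holomorphic Lagrangian submanifolds}, S\~ao Paulo J. Math. Sci. 18 (2024),
540--557; arXiv:2311.04360.

\bibitem[Ar]{Ar} M. Artin, {\em Algebraization of formal moduli}, I: Global Analysis
(Papers in Honor of K. Kodaira), 1969, 21--71; II: Ann. of Math. 91 (1970), 88--135.

\bibitem[BS]{BS} C. B\u anic\u a, O. St\u an\u a\c sil\u a, {\em Algebraic methods in the
global theory of complex spaces}, Wiley, 1976.

\bibitem[BB]{BB} A. Bia\l ynicki-Birula, {\em Some theorems on actions of algebraic
groups}, Ann. of Math. 98 (1973), 480--497.

\bibitem[BF]{BF} M. Brion, B. Fu, {\em Symplectic resolutions for conical symplectic
varieties}, Int. Math. Res. Not. (2015).

\bibitem[CP]{CP} F. Campana, M. P\u aun, {\em Foliations with positive slopes and
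birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019), 1--49.

\bibitem[CMSB]{CMSB} K. Cho, Y. Miyaoka, N. I. Shepherd-Barron, {\em Characterizations of
projective space and applications to complex symplectic manifolds}, Adv. Stud. Pure Math.
35 (2002), 1--88.

\bibitem[Dr]{Dr} V. Drinfeld, {\em On algebraic spaces with an action of $\mathbb G_m$},
arXiv:1308.2604.

\bibitem[Gr]{Gr} H. Grauert, {\em \"Uber Modifikationen und exzeptionelle analytische
Mengen}, Math. Ann. 146 (1962), 331--368.

\bibitem[GR]{GR} H. Grauert, O. Riemenschneider, {\em Verschwindungss\"atze f\"ur
analytische Kohomologiegruppen auf komplexen R\"aumen}, Invent. Math. 11 (1970), 263--292.

\bibitem[GS]{GS} V. Guillemin, S. Sternberg, {\em Geometric asymptotics}, AMS, 1977.

\bibitem[Hi]{Hi} H. Hironaka, {\em Flattening theorem in complex-analytic geometry},
Amer. J. Math. 97 (1975), 503--547.

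\bibitem[Ka1]{Ka1} D. Kaledin, {\em Symplectic singularities from the Poisson point of
view}, J. Reine Angew. Math. 600 (2006), 135--156.

\bibitem[Ka2]{Ka2} D. Kaledin, {\em Geometry and topology of symplectic resolutions},
arXiv:math/0608143.

\bibitem[Ke]{Ke} S. Kebekus, {\em Characterizing the projective space after Cho, Miyaoka
and Shepherd-Barron}, arXiv:math/0107069.

\bibitem[Ku]{Ku} S. Kumar, {\em Equivariant analogue of Grothendieck's theorem for vector
bundles on $\PP^1$}, in: A tribute to C. S. Seshadri, Birkh\"auser, 2003.

\bibitem[LL]{LL} D. Li, Y. Li, {\em Isolated symplectic singularities admitting symplectic
resolutions}, arXiv:2611.04630.

\bibitem[Me]{Me} E. Meinrenken, {\em Euler-like vector fields, normal forms, and isotropic
embeddings}, arXiv:2001.10518.

\bibitem[Mo]{Mo} S. Mori, {\em Projective manifolds with ample tangent bundles}, Ann. of
Math. 110 (1979), 593--606.

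\bibitem[MS]{MS} S. Mori, H. Sumihiro, {\em On Hartshorne's conjecture}, J. Math. Kyoto
Univ. 18 (1978), 523--533.

\bibitem[Ra]{Ra} Z. Ran, {\em Hodge theory and deformations of maps}, Compositio Math. 97
(1995), 309--328.

\bibitem[SV]{SV} A. Soldatenkov, M. Verbitsky, {\em The Moser isotopy for holomorphic
symplectic and C-symplectic structures}, arXiv:2109.00935.

\bibitem[Ta]{Ta} K. Takegoshi, {\em Relative vanishing theorems in analytic spaces}, Duke
Math. J. 52 (1985), 273--279.

\bibitem[Te]{Te} C. Teleman, {\em The quantization conjecture revisited}, Ann. of Math. 152
(2000), 1--43.

\bibitem[XZ]{XZ} C. Xu, Z. Zhuang, H. Guenancia, {\em Stable degeneration, non-degenerate
forms, and Kaledin's conjecture}, arXiv:2606.02401.

\end{thebibliography}
}

\end{document}
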